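\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\pt{\partial}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Short proofs of exterior Steklov bounds]{Short proofs of Xiong's bounds for the first two exterior Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiong proved sharp bounds for the first two Steklov eigenvalues of an exterior domain in $\R^n$ ($n\geq 3$). We give simpler proofs. First, we read off the lower bound for the first eigenvalue from one Green identity. Second, we derive the upper bound by area and Willmore energy, and the capacity inequality behind it, from a convexity argument in one variable, with no inverse mean curvature flow. Last, we reduce the bound for the second eigenvalue to Plancherel's theorem.
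\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Estimates for Steklov eigenvalues outside a compact body go back to Payne \cite{Pay56}. The analytic foundations of the problem are laid in \cite{AH14}, and a recent systematic account is \cite{BGGLP}. In \cite{Xio23} Xiong established three theorems on the first two eigenvalues. The purpose of this paper is to prove them, with their equality cases, by more elementary means.

Throughout, $U\subset\R^n$ ($n\geq 3$) is an exterior domain, that is, a connected open set with non-empty compact complement. Its boundary $\Sigma$ is at least Lipschitz. We write $\Omega=\R^n\setminus\overline U$ and $V=|\Omega|$, and $\nu$ is the unit normal of $\Sigma$ pointing out of $\Omega$. The problem
\begin{equation}\label{problem}
\Delta\varphi=0\ \text{ in }U,\qquad -\pt_\nu\varphi=\xi\varphi\ \text{ on }\Sigma,
\end{equation}
posed for functions of finite energy (see Section~\ref{sec2}), has eigenvalues $0<\xi_1\leq\xi_2\leq\cdots$.

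We begin with the lower bound \cite[Theorem~1]{Xio23}. Our proof also gives a matching upper bound.

\begin{thm}\label{thmA}
Suppose that $\Sigma$ is $C^1$ and $0\in\Omega$. Then
\begin{equation}\label{boundA}
(n-2)\min_\Sigma\frac{\langle x,\nu\rangle}{|x|^2}\ \leq\ \xi_1\ \leq\ (n-2)\max_\Sigma\frac{\langle x,\nu\rangle}{|x|^2}.
\end{equation}
Either inequality is an equality exactly when $\Omega$ is a ball centered at $0$.
\end{thm}

Xiong follows Protter's method. He proves a criterion for vector fields $P$ with $\operatorname{div}P\geq|P|^2$, and controls a boundary term at infinity by expanding in spherical harmonics. We instead pair a non-negative eigenfunction with $|x|^{2-n}$. This is the idea of Barta's inequality for membranes \cite{Bar37}, and it needs neither step.

Next come the upper bounds \cite[Theorem~4]{Xio23}. Let $\sigma_i$ be the $i$th elementary symmetric function of the principal curvatures of $\Sigma$, with $\sigma_0=1$, and let $H=\sigma_1$. For $n=3$, Willmore's theorem \cite{Wil68} states that $\int_\Sigma H^2da\geq16\pi$, with equality only for a round sphere. We may therefore define $\alpha\geq0$ by
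\begin{equation}\label{alpha}
\int_\Sigma H^2da=16\pi\cosh^2\alpha .
\end{equation}
The quotient $(\sinh\alpha)/\alpha$ is read as $1$ at $\alpha=0$. It equals $\sqrt s/\operatorname{arsinh}\sqrt s$ for $s=\int_\Sigma H^2da/(16\pi)-1$, which is the form used in \cite{Xio23}.

\begin{thm}\label{thmB}
Suppose that $\Sigma$ is smooth. Then $\xi_1\leq B/|\Sigma|$ in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is convex, and $1/B=\int_0^\infty\big(\sum_{i=0}^{n-1}t^i\int_\Sigma\sigma_i\,da\big)^{-1}dt$.
\item $\langle x,\nu\rangle>0$ on $\Sigma$, and $B=(n-2)\int_\Sigma\langle x,\nu\rangle^{-1}da$.
\item $\Sigma$ is mean convex and outer-minimizing (no enclosing hypersurface has less area), and $B=\frac{n-2}{n-1}\int_\Sigma H\,da$.
\item $\Sigma$ is mean convex and star-shaped, and $B$ is as in \textup{(3)}.
\item $n=3$, $\Sigma$ is connected, and $B=\sqrt{4\pi|\Sigma|}\,(\sinh\alpha)/\alpha$.
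\item $\Sigma$ is arbitrary, and $B=\frac{n-2}{n-1}|\Sigma|\big(\frac1{|\Sigma|}\int_\Sigma|H|^pda\big)^{1/p}$ with $p=\frac{2n-3}{n-1}$.
\end{enumerate}
Equality holds exactly when $\Omega$ is a ball, centered at $0$ in case \textup{(2)}.
\end{thm}

All six bounds come from Payne's inequality $\xi_1\leq\Capa(\Sigma)/|\Sigma|$, where $\Capa$ is the electrostatic capacity. In every case except (5), the required capacity estimate was published before \cite{Xio23}. It is quoted there, and we quote it too, without claiming any simplification.

Case (5) is the one that Xiong had to prove. His argument refines that of Bray and Miao \cite{BM08}. It uses the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI01}, including the growth formula for the Hawking mass, the weak Gauss--Bonnet formula and the regularity of minimizing hulls. The later extension to $p$-capacity \cite{LLX23} relies on the same flow, and we know of no earlier proof that avoids it. We use only the capacitary potential $u$ and the classical Gauss--Bonnet theorem. We show that $F(t)=\int_{\{u=t\}}|\nabla u|^2da$ satisfies
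\[
(\log F)''\geq-8\pi/F ,
\]
and compare $F$ with the solutions $4\pi b^{-2}\sinh^2(bt)$ of the corresponding equation.

This approach builds on earlier work. Agostiniani and Mazzieri \cite{AM20} computed the first two derivatives of such level set integrals. Stern \cite{Ste22} combined the Bochner and Gauss--Bonnet formulas on harmonic level sets, and Miao \cite{Mia22} reproved the Bray--Miao inequality with harmonic functions. Closest to us are Chodosh and Gianocca \cite[Lemma~2.1]{CG26}, who obtain the linear inequality $F'\geq4F/t-8\pi t$ from the same geometric ingredients that we use. That inequality bounds $\sqrt{F(1)}$ only by a quantity of order $\cosh\alpha$. What we add is the nonlinear inequality and the comparison, which produce the factor $1/\alpha$.

Last we treat the second eigenvalue \cite[Theorem~5]{Xio23}. The virtual mass potentials $w_1,\dots,w_n$ are the harmonic functions of finite energy on $U$ with $\pt_\nu w_i=-\nu_i$ on $\Sigma$.

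\begin{thm}\label{thmC}
Suppose that $\Sigma$ is smooth and $\int_\Sigma w_i\,da=0$ for all $i$. Then
\[
\xi_2\leq\max\left\{\frac{\Capa(\Sigma)}{|\Sigma|},\ \frac{(n-1)|\Sigma|}{nV}\right\}.
\]
\end{thm}

We keep the test functions of \cite{Pay56,Xio23}. The real work is a lower bound for their energy, due to Schiffer \cite{Sch57} when $n=3$. Xiong obtains it from matrix inequalities for the gravitational potential of $\Omega$ and a long computation of the jump of its Hessian across $\Sigma$. We replace these by a few lines of Fourier analysis. The device is the inequality of Murat and Tartar for divergence-free matrix fields, which is well known in the theory of composites; see \cite{Tar85} and \cite[Section~4]{KM12}.

Section~\ref{sec2} fixes the analytic setting. Sections~\ref{sec3}, \ref{sec4} and \ref{sec5} prove Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC}. Two short auxiliary lemmas are proved in Section~\ref{sec6}.

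\section{Preliminaries}\label{sec2}

The facts in this section are standard; see \cite{AH14,BGGLP}. The finite energy space $E^1(U)$ consists of the functions $f$ that are integrable on bounded subsets of $U$, have $\nabla f\in L^2(U)$, and satisfy $|\{|f|\geq c\}|<\infty$ for all $c>0$. It is a Hilbert space under
\[
D(f_1,f_2)=\int_U\langle\nabla f_1,\nabla f_2\rangle\,dx .
\]
The restrictions of functions in $C_c^\infty(\R^n)$ are dense in it, and the trace map to $L^2(\Sigma)$ is compact. Problem \eqref{problem} means that
\begin{equation}\label{weak}
D(\varphi,f)=\xi\int_\Sigma\varphi f\,da\qquad\text{for all }f\in E^1(U).
\end{equation}
The eigenvalues are the min-max values of $\mathcal R(f)=D(f,f)/\int_\Sigma f^2da$, and the first eigenfunctions are the minimizers of $\mathcal R$.

If $v\in E^1(U)$ is harmonic and smooth up to $\Sigma$, the divergence theorem and density give Green's formula
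\begin{equation}\label{green}
D(v,f)=-\int_\Sigma f\,\pt_\nu v\,da\qquad\text{for all }f\in E^1(U).
\end{equation}

Now let $\Sigma$ be smooth. The capacitary potential is the harmonic function $u\in E^1(U)$ with $u=1$ on $\Sigma$. It is smooth on $\overline U$ and satisfies $0<u<1$ in $U$. By Hopf's lemma, $-\pt_\nu u=|\nabla u|>0$ on $\Sigma$. The capacity is
\[
\Capa(\Sigma)=D(u,u)=\int_\Sigma|\nabla u|\,da .
\]
For $n=3$ and $c=\Capa(\Sigma)/(4\pi)$, we have at infinity
\begin{equation}\label{expansion}
u=c|x|^{-1}+O(|x|^{-2}),\qquad\nabla u=-c|x|^{-3}x+O(|x|^{-3}).
\end{equation}

\section{Proof of Theorem~\ref{thmA}}\label{sec3}

Put $h=|x|^{2-n}$ and $q=(n-2)\langle x,\nu\rangle/|x|^2$, so that $-\pt_\nu h=qh$ on $\Sigma$. Let $\varphi$ be a first eigenfunction. Since $|\varphi|$ also minimizes $\mathcal R$, we may take $\varphi\geq0$. By \eqref{weak} and \eqref{green},
\begin{equation}\label{average}
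\xi_1\int_\Sigma\varphi h\,da=D(\varphi,h)=\int_\Sigma q\,\varphi h\,da .
\end{equation}
Thus $\xi_1$ is a weighted average of $q$. This proves \eqref{boundA}, with equality for a centered ball, where $q$ is constant.

Suppose that $\xi_1$ equals $\min q$ or $\max q$. Then \eqref{average} forces $\varphi=0$ on the relatively open set $\{q\neq\xi_1\}\subset\Sigma$. Near any point of this set, the extension of $\varphi$ by zero is harmonic by \eqref{weak}, and analyticity would give $\varphi\equiv0$. Hence $q\equiv\xi_1>0$. At the points of $\Sigma$ nearest to and farthest from $0$, the vector $x$ is normal to $\Sigma$, so $\xi_1=(n-2)/|x|$ at both. Therefore $|x|$ is constant on $\Sigma$, and $\Omega$ is a centered ball.\qed

\begin{rem}
Identity \eqref{average} also holds for Lipschitz $\Sigma$. It then gives \eqref{boundA} with the essential infimum and supremum.
\end{rem}

\section{The capacity estimate and proof of Theorem~\ref{thmB}}\label{sec4}

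We first record the published estimates.

\begin{prop}\label{known}
In cases \textup{(1)--(4)} and \textup{(6)} of Theorem~\ref{thmB} one has $\Capa(\Sigma)\leq B$. Equality holds exactly when $\Omega$ is a ball, centered at $0$ in case \textup{(2)}.
\end{prop}

For (1) and (2) see \cite{PS51,LX22}. Case (3) is \cite[Theorem~2(a)]{FS14}, case (4) is \cite[Theorem~3.1]{Xia17}, and case (6) is \cite[Corollary~4.4]{AM20}. None of these is used below for case (5), which rests on the following slight strengthening of \cite[Theorem~16]{Xio23}.

\begin{thm}\label{thmD}
Let $n=3$, let $\Sigma$ be smooth and connected, and define $\alpha$ by \eqref{alpha}. Then
\begin{equation}\label{boundD}
\frac{\Capa(\Sigma)^2}{|\Sigma|}\leq\int_\Sigma|\nabla u|^2da\leq4\pi\,\frac{\sinh^2\alpha}{\alpha^2}.
\end{equation}
The two outer terms are equal exactly when $\Omega$ is a ball.
\end{thm}

\begin{proof}
Write $g=|\nabla u|$ and $\Sigma_t=\{u=t\}$. Where $g>0$, let $\nu=-\nabla u/g$, and let $A$ and $H$ be the second fundamental form and the mean curvature of the level sets. The regular values of $u$ form an open subset of $(0,1]$, of full measure by Sard's theorem. It contains $1$ and all small $t$. For regular $t$ put
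\[
F(t)=\int_{\Sigma_t}g^2\,da .
\]
The flux $\int_{\Sigma_t}g\,da$ always equals $4\pi c$, and $g/u^2\to1/c$ at infinity by \eqref{expansion}. Hence
\begin{equation}\label{zero}
F(t)/(4\pi t^2)\to1\qquad\text{as }t\to0 .
\end{equation}
As $t$ increases, $\Sigma_t$ moves with velocity $-\nu/g$. Also $\pt_\nu g=-Hg$, because $\operatorname{div}(g\nu)=0$. The first variation formula and the Cauchy--Schwarz inequality give, for regular $t$,
\begin{equation}\label{first}
F'=\int_{\Sigma_t}(-2\pt_\nu g-Hg)\,da=\int_{\Sigma_t}Hg\,da,\qquad\frac{(F')^2}{F}\leq\int_{\Sigma_t}H^2da .
\end{equation}

\smallskip
\emph{Step 1: the differential inequality.}
The function $g$ is the norm of a harmonic vector field, so $\Delta g$ is a non-negative measure on $U$. Where $g>0$, the $\nu$-component of the equation $\Delta(g\nu)=0$ reads $\Delta g=g|\nabla\nu|^2\geq g|A|^2$. Let $0\leq\eta\in C_c^\infty(0,1)$. Since $\Delta(\eta\circ u)=\eta''(u)g^2$, the co-area formula gives
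\begin{equation}\label{second}
\begin{split}
\int_0^1F\eta''\,dt=\int_Ug\,\Delta(\eta\circ u)\,dx
&\geq\int_{\{g>0\}}\eta(u)\,g|A|^2dx\\
&=\int_0^1\eta(t)\int_{\Sigma_t}|A|^2da\,dt .
\end{split}
\end{equation}
In particular $F''\geq0$ as a distribution, so $F$ extends across the critical values to a convex function on $(0,1]$. Convexity and \eqref{zero} show that it is positive.

Each regular level set is connected (Lemma~\ref{connected}), so its Euler characteristic $\chi$ is at most $2$. By Gauss--Bonnet and \eqref{first},
\[
\int_{\Sigma_t}|A|^2da=\int_{\Sigma_t}H^2da-4\pi\chi\geq\frac{(F')^2}{F}-8\pi .
\]
So \eqref{second} yields $F''\geq(F')^2/F-8\pi$ in the sense of measures. Because $F'$ is monotone and $1/F$ is locally Lipschitz, the product rule applies to $F'/F$ and gives
\begin{equation}\label{liouville}
(\log F)''\geq-8\pi/F\qquad\text{on }(0,1).
\end{equation}

\smallskip
\emph{Step 2: the comparison.}
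The first inequality in \eqref{boundD} is Cauchy--Schwarz, and the second is trivial if $F(1)\leq4\pi$. Otherwise choose $b>0$ so that
\[
G(t)=4\pi\,\frac{\sinh^2(bt)}{b^2}
\]
satisfies $G(1)=F(1)$. Note that $(\log G)''=-8\pi/G$. The function $Z=\log(F/G)$ vanishes at $t=1$, and it tends to $0$ as $t\to0$ by \eqref{zero}. By \eqref{liouville},
\[
Z''\geq8\pi\,(1/G-1/F).
\]
On any component of $\{Z>0\}$, the function $Z$ would thus be convex with zero limits at both ends, which is impossible. So $Z\leq0$, and consequently $F'(1)\geq G'(1)>0$. With \eqref{first} we get
\begin{equation}\label{chain}
16\pi\cosh^2\alpha=\int_\Sigma H^2da\geq\frac{F'(1)^2}{F(1)}\geq\frac{G'(1)^2}{G(1)}=16\pi\cosh^2b .
\end{equation}
Hence $b\leq\alpha$. As $(\sinh b)/b$ is increasing in $b$, this proves \eqref{boundD}.

\smallskip
\emph{Step 3: equality.}
For a ball, all three terms in \eqref{boundD} equal $4\pi$. Conversely, suppose that the outer terms are equal. If $\alpha=0$, then $\Sigma$ is round by Willmore's theorem. If $\alpha>0$, then Step 2 applies with $b=\alpha$, so equality holds throughout \eqref{chain}. Both uses of Cauchy--Schwarz on $\Sigma$ are then equalities: $g$ is constant, and $H$ is a constant multiple of $g$. By Alexandrov's theorem \cite{Ale62}, a closed connected embedded surface of constant mean curvature is a round sphere.
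\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{known} and Theorem~\ref{thmD},
\[
\xi_1\leq\mathcal R(u)=\frac{\Capa(\Sigma)}{|\Sigma|}\leq\frac{B}{|\Sigma|}.
\]
Equality forces $\Capa(\Sigma)=B$, so $\Omega$ is a ball, centered in case (2). Conversely, for such a ball of radius $R$ we have $\Capa(\Sigma)=B$, and Theorem~\ref{thmA} gives $\xi_1=(n-2)/R=\Capa(\Sigma)/|\Sigma|$ after a translation.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec5}

By \eqref{green}, the virtual mass potentials satisfy
\begin{equation}\label{vm}
D(w_i,f)=\int_\Sigma f\nu_i\,da\qquad\text{for all }f\in E^1(U).
\end{equation}
In particular $w_i\neq0$ and $D(w_i,u)=\int_\Sigma\nu_i\,da=0$. By hypothesis, $w_i$ and $u$ are also orthogonal in $L^2(\Sigma)$. The min-max principle on their span gives
\[
\xi_2\leq\max\{\mathcal R(u),\mathcal R(w_i)\}\qquad\text{for every }i.
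\]
Here $\mathcal R(u)=\Capa(\Sigma)/|\Sigma|$. Put $w=(w_1,\dots,w_n)$ and $W=\sum_iD(w_i,w_i)$. By \eqref{vm},
\[
W^2=\Big(\int_\Sigma\langle w,\nu\rangle\,da\Big)^2\leq|\Sigma|\int_\Sigma|w|^2da .
\]
Using Lemma~\ref{mass} in the last step, we conclude that
\[
\min_i\mathcal R(w_i)\leq\frac{W}{\int_\Sigma|w|^2da}\leq\frac{|\Sigma|}{W}\leq\frac{(n-1)|\Sigma|}{nV}.
\]
This proves Theorem~\ref{thmC}.\qed

\section{Auxiliary results}\label{sec6}

\subsection{Level sets}
The next fact is well known. We include the usual argument, as in \cite[Lemma~A.1]{CG26}.

\begin{lem}\label{connected}
If $\Sigma$ is smooth and connected, then $\{u=t\}$ is connected for every regular value $t\in(0,1)$.
\end{lem}

\begin{proof}
Set $u=1$ on $\Omega$. By the maximum principle, neither $\{u<t\}$ nor $\{u>t\}$ has a bounded component contained in $U$. The first set contains a neighborhood of infinity, so it is connected. The second is bounded, so each of its components meets the connected set $\overline\Omega$, and it too is connected. By the Jordan--Brouwer theorem, $k$ disjoint closed connected hypersurfaces divide $\R^n$ into $k+1$ regions. Hence $\{u=t\}$ has one component.
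\end{proof}

\subsection{Virtual mass}

\begin{lem}\label{mass}
If $\Sigma$ is smooth, then $W=\sum_iD(w_i,w_i)\geq nV/(n-1)$.
\end{lem}

\begin{proof}
Define a matrix field $M\in L^2(\R^n)$ by $M_{ij}=\pt_jw_i$ in $U$ and $M_{ij}=-\delta_{ij}$ in $\Omega$. Its rows are divergence free, because for $f\in C_c^\infty(\R^n)$ formula \eqref{vm} gives
\[
\sum_j\int_{\R^n}M_{ij}\,\pt_jf\,dx=\int_\Sigma f\nu_i\,da-\int_\Omega\pt_if\,dx=0 .
\]
So its Fourier transform satisfies $\widehat M(k)k=0$ for almost every $k$. In an orthonormal basis containing $k/|k|$, one diagonal entry of $\widehat M(k)$ vanishes. Hence $|\tr\widehat M|^2\leq(n-1)|\widehat M|^2$, with the Hilbert--Schmidt norm on the right. By Plancherel's theorem,
\[
n^2V\leq\int_{\R^n}(\tr M)^2dx\leq(n-1)\int_{\R^n}|M|^2dx=(n-1)(nV+W),
\]
which rearranges to the claim.
\end{proof}

\end{document}
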